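\documentclass[reqno,tbtags]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{definition}[theorem]{Definition}

\def\subhead{\smallskip\noindent\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fol}{\operatorname{Fol}}

\begin{document}

\title[Instability of the Liouville property]{Instability of the Liouville property on finitely generated groups: rulers and the radial profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated group is called stably Liouville if no graph of bounded degree quasi-isometric to it carries a nonconstant bounded harmonic function. Groups of polynomial growth are stably Liouville, and we study the question of whether there are others.

We give a geometric criterion under which adding edges of bounded length to a graph creates a nonconstant bounded harmonic function; deduce that a stably Liouville group mapping onto~$\Z$ must have F\o lner sets that are controlled up to a factor $\log\log r$; and show that the Liouville property is unstable for the Basilica group and for a simple torsion group of intermediate growth. In both cases the instability appears when the new edges have arbitrarily small conductance (in the second case, on a finite extension of the simple group). We do not settle the question for arbitrary groups.
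\end{abstract}

\maketitle

\section{Introduction}

A graph has the Liouville property if all bounded harmonic functions on it are constant. T.~Lyons~\cite{Ly87} discovered that this property, unlike recurrence, is not preserved by quasi-isometries, and I.~Benjamini~\cite{Be91} found examples of polynomial volume growth. The graphs in these examples are built for the purpose and are far from homogeneous. For a Cayley graph of polynomial growth nothing of the kind can happen: it satisfies the parabolic Harnack inequality~\cite{HS93}, and so does every graph of bounded degree quasi-isometric to it~\cite{De99}. However, the class of groups with Liouville Cayley graphs is much wider. It contains all groups of subexponential growth (see~\cite{KV83}) and many groups of exponential growth, for instance all groups generated by bounded automata~\cite{AAMV}. This raises the following question: \textit{is every finitely generated group of superpolynomial growth quasi-isometric to a non-Liouville graph of bounded degree?} The latter graph is not required to be homogeneous, so the question differs from that of comparing two Cayley graphs of one group.

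The closest earlier work is that of Benjamini and D.~Revelle~\cite{BR11}. They showed, for certain Liouville groups, that a bounded change of conductances can alter the order of the Green function and the class of recurrent sets. They asked which property of a group is responsible for this, and whether it is exponential or perhaps superpolynomial growth. The loss of the Liouville property is a stronger form of the same instability. Related conjectures can be found in~\cite{BK10}, and the analogous problem for mixing times of finite Cayley graphs is treated in~\cite{HK20}.

We answer the question in the affirmative under two geometric assumptions. The first is the existence of a \textit{ruler}, i.e., of a Lipschitz function together with a bijection of bounded displacement along which this function increases. Rulers come from homomorphisms onto~$\Z$, but also from Schreier graphs that look like a line, so that torsion groups and simple groups may have them. The second assumption is that the ratio of boundary to volume for subsets of the ball of radius~$r$ is much larger than $(\log\log r)/r$. In~$\Z^d$ the smallest such ratio has order $1/r$, so the second assumption is within a factor $\log\log r$ of being best possible. The proof uses no information about the random walk on the original graph.

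The idea is to attach rectifying edges, which conduct only in the direction in which the ruler increases. By isoperimetry, the potential of a point source has large total variation. The rectifiers turn a fixed part of this variation into a current along the ruler, and this current is strong enough to keep the walk inside a cone. The rectifiers that actually conduct are then declared to be ordinary edges. The variational treatment of networks with such elements is classical; see~\cite{Mi60}.

The two assumptions are real restrictions. The second one fails for polycyclic groups and for the lamplighter group over~$\Z$, and we do not know whether every infinite amenable group has a ruler. Thus our answer to the general question is a partial one.

Let us describe the contents of the sections.

Section~2 fixes the terminology and introduces rulers and the radial profile.

Section~3 is devoted to the main result, Theorem~\ref{th:main}, which holds for arbitrary graphs of bounded degree.

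In Section~4 we apply it to groups that map onto~$\Z$. It is enough for the F\o lner function of such a group to be slightly superexponential (Theorem~\ref{th:indicable}).

In Section~5 we turn to groups acting on a line, and bound the radial profile by the mean displacement of points of the line (Theorem~\ref{th:line}).

Section~6 treats examples. Among them are V.~Nekrashevych's fragmentations of dihedral actions, which give a simple torsion group of intermediate growth with unstable Liouville property (Corollary~\ref{cor:simple}), and the Basilica group (Theorem~\ref{th:basilica}).

\section{Basic notions}

\subhead{2.1. Graphs, networks, and harmonic functions.}
All \textit{graphs} below are infinite, connected, simple, of bounded degree, and have a root~$o$. We write $V$ for the set of vertices, $D$ for the maximal degree, $d$ for the graph metric, $|x|=d(o,x)$, and $B(r)=\{x:|x|\le r\}$. The set of edges with exactly one end in $A\subset V$ is denoted by~$\partial A$. For a finitely supported function~$f$ we put
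$$
\|\nabla f\|:=\sum_{\{x,y\}}|f(x)-f(y)|=\sum_{x}\sum_{y\sim x}(f(x)-f(y))^+,
$$
where the first sum runs over the edges and $a^+=\max(a,0)$.

A \textit{network} is a graph with positive \textit{conductances} $c(x,y)=c(y,x)$ on its edges. A graph is regarded as a network with unit conductances. The random walk $(X_n)$ on a network steps from $x$ to~$y$ with probability proportional to $c(x,y)$, and a function~$h$ is \textit{harmonic} at~$x$ if $\sum_y c(x,y)(h(x)-h(y))=0$. A network is \textit{Liouville} if its bounded harmonic functions are constant. A graph is \textit{stably Liouville} if all graphs quasi-isometric to it are Liouville.

The Cayley graph of a group~$G$ with a finite symmetric generating set $S\not\ni1$ has edges $\{g,gs\}$, $s\in S$, and root~$1$. Whether it is stably Liouville depends neither on~$S$ nor on passing to a subgroup of finite index, so we apply this term to the group itself.

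\subhead{2.2. The radial profile.}
The \textit{radial profile} of a graph is the nondecreasing function
$$
J(r):=\max\bigl\{|A|/|\partial A|:\ \varnothing\ne A\subset B(r)\bigr\}.
$$
This is the $L^1$ isoperimetric profile inside balls studied by R.~Tessera~\cite{Te11}. Sets $A\subset B(r)$ for which $|A|/|\partial A|$ has order~$r$ are known as \textit{controlled F\o lner sets}. Integration over level sets gives
\begin{equation}\label{eq:coarea}
\sum_x f(x)\le J(r)\,\|\nabla f\|\qquad\text{for all $f\ge0$ supported in $B(r)$}.
\end{equation}
Our isoperimetric assumption is
\begin{equation}\label{eq:I}
J(r)=o\Bigl(\frac{r}{\log\log r}\Bigr),\qquad r\to\infty. \tag{I}
\end{equation}

\subhead{2.3. Rulers and forward pairs.}

\begin{definition}
A \textit{ruler} on a graph is a pair $(w,T)$, where $w\colon V\to\mathbb R$ is a Lipschitz function and $T\colon V\to V$ is a bijection, such that
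$$
\sup_x d(x,Tx)<\infty,\qquad \inf_x\,\bigl(w(Tx)-w(x)\bigr)>0.
$$
The ruler is \textit{harmonic} if $w$ is harmonic.
\end{definition}

After an affine change of~$w$ and the replacement of~$T$ by a power, we may and always will assume that, for some integer~$L$ and all $x,y$,
$$
w(o)=0,\quad |w(x)-w(y)|\le d(x,y),\quad w(Tx)\ge w(x)+3,\quad d(x,Tx)\le L.
$$
The pair $(-w,T^{-1})$ is then a ruler with the same normalization.

An ordered pair $(x,z)$ is called \textit{forward} if $z=Ty$ for some~$y$ with $d(x,y)\le1$. For such a pair,
\begin{equation}\label{eq:forward}
w(z)\ge w(x)+2,\qquad d(x,z)\le L+1.
\end{equation}
In particular, $x$ and~$z$ are distinct and nonadjacent, and $(z,x)$ is not forward.

\section{Rulers, rectifying edges, and bounded harmonic functions}

In this section $\Gamma$ is an arbitrary graph with a ruler; no symmetry is assumed. We show that under condition~\eqref{eq:I} new edges can confine the walk to either of two opposite cones.

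\begin{theorem}\label{th:main}
Let $\Gamma$ be a graph that has a ruler and satisfies~\eqref{eq:I}.

{\rm1.} There is a set~$E$ of pairs of vertices, each pair at distance at most $L+1$, such that adding these pairs to~$\Gamma$ as edges of conductance $N=8(D+1)$ gives a non-Liouville network. Consequently, $\Gamma$ is not stably Liouville.

{\rm2.} If the ruler is harmonic, then such a set~$E$ exists for every prescribed conductance $N>0$.
\end{theorem}

The proof rests on three lemmas. The first of them contains the only uses of the bijectivity of~$T$ in an estimate and of inequality~\eqref{eq:coarea}.

\begin{lemma}[two inequalities for the total variation]\label{lem:L1}
Let $f\ge0$ be finitely supported. Then
\begin{equation}\label{eq:onesided}
\|\nabla f\|\le (D+1)\sum_{(x,z)\ \mathrm{forward}}(f(x)-f(z))^+.
\end{equation}
If, in addition, $f$ vanishes on $B(1)$, then
\begin{equation}\label{eq:hardy}
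\sum_{x\ne o}\Bigl(\frac1{J(4|x|)}-\frac{6D}{|x|}\Bigr)f(x)\le\|\nabla f\|.
\end{equation}
\end{lemma}

\begin{proof}
Denote the sum in~\eqref{eq:onesided} by~$\Sigma$. As $T$ is a bijection, $\sum_y(f(Ty)-f(y))=0$, whence
$$
\sum_y(f(Ty)-f(y))^+=\sum_y(f(y)-f(Ty))^+\le\Sigma .
$$
Now sum the inequality
$$
(f(x)-f(y))^+\le(f(x)-f(Ty))^++(f(Ty)-f(y))^+
$$
over all ordered pairs of adjacent vertices. The first terms contribute at most~$\Sigma$ and the second at most $D\Sigma$. This proves~\eqref{eq:onesided}.

For $k\ge0$ and $x\ne o$, let $\chi_k(x):=\bigl(1-\bigl|\log_2|x|-k\bigr|\bigr)^+$, and let $\chi_k(o):=0$. These functions sum to~$1$ off the root. If $\chi_k(x)\neq0$, then $|x|<2^{k+1}<4|x|$. Hence, by~\eqref{eq:coarea},
$$
\sum_{x\ne o}\frac{f(x)}{J(4|x|)}\le\sum_k\frac1{J(2^{k+1})}\sum_x\chi_k(x)f(x)\le\sum_k\|\nabla(\chi_kf)\|.
$$
If $x\sim y$ and $|x|\ge2$, then
$\sum_k|\chi_k(x)-\chi_k(y)|\le2\bigl|\log_2|x|-\log_2|y|\bigr|\le6/|x|$, and therefore
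$$
\sum_k|\chi_k(x)f(x)-\chi_k(y)f(y)|\le|f(x)-f(y)|+6f(x)/|x|.
$$
Summing over the edges that meet the support of~$f$, we obtain~\eqref{eq:hardy}.
\end{proof}

Next we introduce a cone and a barrier function on it. Fix a number~$\kappa$ with
$$
0<\kappa\le\frac1{3(L+1)} .
$$
For a large parameter~$t_0$, let
$$
\Omega:=\{x:\ w(x)>t_0,\ w(x)>\kappa|x|\},\qquad \Omega':=\{y:\ d(y,\Omega)\le L+1\}.
$$
Define functions of two real variables $t,r$ by
$$
q:=3\log_2\log t,\qquad \varepsilon:=\frac qt,\qquad
\psi:=\Bigl(\frac{\kappa r}{t}\Bigr)^{q}+\frac1{\log t},\qquad m:=-\frac{\partial\psi}{\partial t}.
$$
We regard $\varepsilon$, $\psi$, and~$m$ also as functions on~$\Omega'$, by substituting $t=w(x)$ and $r=|x|$.

\begin{lemma}[on the barrier]\label{lem:barrier}
There is a constant $C=C(\kappa,L)$ such that the following holds for all sufficiently large~$t_0$. The functions $\psi$ and~$m$ are positive on~$\Omega'$, and for $x\in\Omega$ and $d(x,y)\le L+1$,
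\begin{gather}
\bigl|\psi(x)-\psi(y)-m(x)\bigl(w(y)-w(x)\bigr)\bigr|\le3\kappa\, d(x,y)\,m(x),\label{eq:taylor}\\
|m(x)-m(y)|\le C\varepsilon(x)m(x).\label{eq:slow}
\end{gather}
Moreover, $\psi\ge1/\log t_0$ on $\Omega'\setminus\Omega$, while $T^no\in\Omega$ for large~$n$ and $\psi(T^no)\to0$.
\end{lemma}

\begin{proof}
For large~$t_0$, the points $(w(y),|y|)$ with $y\in\Omega'$ lie in the convex region
$$
R:=\{(t,r):\ t\ge t_0/2,\ t\le r\le2t/\kappa\}.
$$
All estimates below are uniform on~$R$. The implied constants depend only on $\kappa$ and~$L$, and $o(1)$ refers to $t_0\to\infty$.

Put $\rho:=\kappa r/t\in[\kappa,2]$ and $\varphi:=\rho^q$. Since $q'=O(1/t)$ and $q''=O(1/t^2)$, we have
$$
\partial_t\log\varphi=-\varepsilon+q'\log\rho=-(1+o(1))\varepsilon,\qquad
\partial_r\log\varphi=\kappa\varepsilon/\rho,
$$
and the second derivatives of $\log\varphi$ are $O(q/t^2)=O(\varepsilon^2)$. It follows that
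$$
m=(1+o(1))\Bigl(\varepsilon\varphi+\frac1{t\log^2t}\Bigr)>0,
$$
and that all second derivatives of~$\psi$ are $O(\varepsilon m)$. In particular, the gradient of $\log m$ is $O(\varepsilon)$. So on a segment of bounded length in~$R$ both $m$ and~$\varepsilon$ change by a factor $1+o(1)$, and \eqref{eq:slow} follows.

Consider $\partial_r\psi=\kappa\varepsilon\varphi/\rho\ge0$. If $\rho\ge1/2$, it is at most $2\kappa\varepsilon\varphi\le(2\kappa+o(1))m$. If $\rho<1/2$, then $\varphi\le2^{-q}=(\log t)^{-3}$, and
$$
\partial_r\psi\le\varepsilon\varphi\le\frac q{t\log^3t}=o(m).
$$
Thus $|\partial_r\psi|\le(2\kappa+o(1))m$ everywhere. Both $w$ and $|\cdot|$ are $1$-Lipschitz, so Taylor's formula gives~\eqref{eq:taylor}.

At a point of $\Omega'\setminus\Omega$, either $t\le t_0$, and then $\psi\ge1/\log t_0$, or $\rho\ge1$, and then $\psi\ge1$. Finally, at the point $T^no$ we have $t\ge3n$ and $r\le Ln$. Hence $\rho<1/2$ and $\psi\le(\log t)^{-3}+(\log t)^{-1}$.
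\end{proof}

The third lemma transfers~\eqref{eq:onesided} to the weight~$m$. This is the place where condition~\eqref{eq:I} enters. For a function $u\ge0$ with finite support contained in~$\Omega$, put
\begin{align*}
U(u)&:=\sum_{x\in\Omega}\ \sum_{y\sim x}m(x)(u(x)-u(y))^+,\\
P(u)&:=\sum_{x\in\Omega}\ \sum_{z:\,(x,z)\ \mathrm{forward}}m(x)(u(x)-u(z))^+.
\end{align*}

\begin{lemma}\label{lem:weighted}
If $\Gamma$ satisfies~\eqref{eq:I} and $t_0$ is sufficiently large, then for all such~$u$,
\begin{equation}\label{eq:UP}
U(u)\le4(D+1)P(u).
\end{equation}
If the ruler is harmonic, then also
\begin{equation}\label{eq:harm}
\Bigl|\sum_{x\in\Omega}\sum_{y\sim x}m(x)(u(x)-u(y))^+\bigl(w(y)-w(x)\bigr)\Bigr|\le\kappa P(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $f:=mu$ on~$\Omega$ and $f:=0$ elsewhere. Then $(f(x)-f(y))^+=0$ for $x\notin\Omega$. For $x\in\Omega$ and $d(x,y)\le L+1$,
\begin{equation}\label{eq:compare}
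\bigl|(f(x)-f(y))^+-m(x)(u(x)-u(y))^+\bigr|\le|m(x)-m(y)|\,u(y).
\end{equation}
Let $Z$ be the sum of the right-hand sides over all these pairs. Only $y\in\Omega$ contribute, so \eqref{eq:slow} with $x$ and~$y$ interchanged yields $Z\le C'\sum_y\varepsilon(y)f(y)$, where $C'$ does not depend on $t_0$ or~$u$.

For $y\in\Omega$ we have $|y|>t_0$ and $\varepsilon(y)=O(\log\log|y|/|y|)$. Put $\delta:=\kappa/(2D+2)$. By~\eqref{eq:I}, if $t_0$ is large enough, then
$$
C'\varepsilon(y)\le\delta\Bigl(\frac1{J(4|y|)}-\frac{6D}{|y|}\Bigr),\qquad y\in\Omega .
$$
Inequality~\eqref{eq:hardy} now gives $Z\le\delta\|\nabla f\|$.

From \eqref{eq:onesided} and~\eqref{eq:compare} we get $\|\nabla f\|\le(D+1)(P(u)+Z)$. Since $(D+1)\delta\le1/2$, this implies
$$
\|\nabla f\|\le2(D+1)P(u),\qquad Z\le\kappa P(u).
$$
As $U(u)\le\|\nabla f\|+Z$, we obtain~\eqref{eq:UP}.

If $w$ is harmonic, then
$$
\sum_x\sum_{y\sim x}(f(x)-f(y))^+\bigl(w(y)-w(x)\bigr)=\sum_xf(x)\sum_{y\sim x}\bigl(w(y)-w(x)\bigr)=0.
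$$
By~\eqref{eq:compare}, the sum in~\eqref{eq:harm} differs from this one by at most~$Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For Claim~1 take $\kappa=1/(3L+3)$. For Claim~2 decrease~$\kappa$, if necessary, so that $(12D+13)\kappa\le N$. Fix $t_0$ as in Lemmas \ref{lem:barrier} and~\ref{lem:weighted}, and then a vertex $x_+\in\Omega$ with $\psi(x_+)\le1/(3\log t_0)$.

\smallskip
\textit{Choice of edges for a finite set.} Let $F\subset\Omega$ be finite and contain~$x_+$. On the space of functions $u\colon V\to\mathbb R$ vanishing outside~$F$, consider
$$
Q(u):=\frac12\sum_{\{x,y\}}(u(x)-u(y))^2+\frac N2\sum_{(x,z)\ \mathrm{forward}}\bigl((u(x)-u(z))^+\bigr)^2-u(x_+),
$$
where the first sum runs over the edges of~$\Gamma$. This sum is a positive definite form, because $\Gamma$ is infinite and connected. So $Q$ attains its minimum. Since $Q(u^+)\le Q(u)$, we may take a minimizer $u\ge0$.

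Let $E_F$ be the set of forward pairs $(x,z)$ with $u(x)>u(z)$; note that $x\in F$ for these pairs. Let $\Gamma_F$ be the network obtained by adding them to~$\Gamma$ as ordinary unoriented edges of conductance~$N$. Write
$$
\mathcal E(f,g):=\sum_{\{x,y\}}c(x,y)(f(x)-f(y))(g(x)-g(y))
$$
for the Dirichlet form of~$\Gamma_F$. The functional~$Q$ is continuously differentiable, and the vanishing of its derivative at~$u$ says precisely that
\begin{equation}\label{eq:EL}
\mathcal E(u,g)=g(x_+)\qquad\text{for all $g$ vanishing outside $F$}.
\end{equation}

\textit{The exit estimate.} Only edges meeting~$F$ contribute to $\mathcal E(u,\psi)$, and their ends lie in~$\Omega'$. We claim that
\begin{equation}\label{eq:positive}
\mathcal E(u,\psi)\ge0.
\end{equation}
By \eqref{eq:forward} and~\eqref{eq:taylor}, we have $\psi(x)-\psi(z)\ge m(x)$ for every forward pair with $x\in\Omega$. Hence the new edges contribute at least $NP(u)$. The edges of~$\Gamma$ contribute
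$$
\sum_{x\in\Omega}\sum_{y\sim x}(u(x)-u(y))^+\bigl(\psi(x)-\psi(y)\bigr).
$$
By \eqref{eq:taylor} and~\eqref{eq:UP}, this is at least $-2U(u)\ge-8(D+1)P(u)$. If the ruler is harmonic, then by \eqref{eq:taylor}, \eqref{eq:UP}, and~\eqref{eq:harm} it is at least
$$
-\kappa P(u)-3\kappa U(u)\ge-(12D+13)\kappa P(u).
$$
This proves~\eqref{eq:positive} in both cases.

Let $\tau$ be the time at which the walk on~$\Gamma_F$ first leaves~$F$, and let $\widetilde\psi(x):=\mathbb E_x\psi(X_\tau)$ for $x\in\Omega'$. This function is harmonic on~$F$, so $\mathcal E(u,\widetilde\psi)=0$. It agrees with~$\psi$ outside~$F$, so \eqref{eq:EL} applies to $\psi-\widetilde\psi$. Together with~\eqref{eq:positive} this gives
$$
\psi(x_+)-\widetilde\psi(x_+)=\mathcal E(u,\psi)\ge0.
$$
Since $\psi>0$ on~$\Omega'$ and $\psi\ge1/\log t_0$ on $\Omega'\setminus\Omega$, we conclude that
\begin{equation}\label{eq:exit}
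\mathbb P_{x_+}(X_\tau\notin\Omega)\le\psi(x_+)\log t_0\le1/3.
\end{equation}

\textit{Passage to the limit.} Exhaust $\Omega$ by an increasing sequence of finite sets~$F_n$. Along a subsequence, every forward pair either belongs to~$E_{F_n}$ for all large~$n$ or fails to do so for all large~$n$. Let $E_+$ consist of the pairs of the first kind, and let $\Gamma_+$ be the corresponding network.

Fix~$k$. For large~$n$ in the subsequence, the first $k$ steps of the walk from~$x_+$ have the same law on $\Gamma_+$ and on~$\Gamma_{F_n}$, and $F_n$ contains all vertices of~$\Omega$ that these steps can reach. By~\eqref{eq:exit}, the walk on~$\Gamma_+$ leaves~$\Omega$ within $k$ steps with probability at most~$1/3$. Therefore, with probability at least~$2/3$, it stays in~$\Omega$ forever.

\smallskip
\textit{The two cones.} The same construction for the ruler $(-w,T^{-1})$ gives a cone $\Omega_-\subset\{w<0\}$, a vertex~$x_-$, and a set of edges~$E_-$. Both ends of each edge of~$E_+$ lie in $\{w>0\}$, and both ends of each edge of~$E_-$ lie in $\{w<0\}$. So if we add $E:=E_+\cup E_-$ to~$\Gamma$, neither set affects the transition probabilities in the opposite cone. On the resulting network the function
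$$
h(x):=\mathbb P_x\bigl(w(X_n)>0\text{ for all large }n\bigr)
$$
is bounded and harmonic, and $h(x_+)\ge2/3$, while $h(x_-)\le1/3$.

Finally, in the setting of Claim~1, replace every edge of~$E$ by $2N$ internally disjoint paths of length two. We obtain a graph of bounded degree, quasi-isometric to~$\Gamma$. Assigning to each new vertex the mean of the values of~$h$ at its two neighbors extends~$h$ to a harmonic function on this graph.
\end{proof}

\begin{remarks}
1 (on the isoperimetric condition). The lattice~$\Z^d$ has a harmonic ruler and is stably Liouville, and its radial profile has order~$r$. Thus \eqref{eq:I} cannot be weakened to $J(r)=O(r)$. We do not claim that the factor $\log\log r$ is optimal.

2 (on recurrent sets). Suppose that $\Gamma$ itself is Liouville. The probability that the simple random walk on~$\Gamma$ eventually stays in a given set is then $0$ or~$1$. Hence the complement of one of the two cones is almost surely visited infinitely often. In the new network, the same set is avoided altogether with positive probability. So Theorem~\ref{th:main} implies instability of set recurrence, the phenomenon studied in~\cite{BR11}.
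\end{remarks}

\section{Groups that map onto the integers}

In this section we consider the simplest source of rulers. For a group, condition~\eqref{eq:I} can often be read off from the \textit{F\o lner function}
$$
\Fol(\rho):=\inf\bigl\{|A|:\ A\text{ finite and nonempty},\ |A|\ge\rho\,|\partial A|\bigr\}.
$$

\begin{theorem}\label{th:indicable}
Let $G$ be a finitely generated group that maps onto~$\Z$, and let $\Gamma$ be a Cayley graph of~$G$. Assume that $\Gamma$ satisfies~\eqref{eq:I}; this is the case, in particular, if
\begin{equation}\label{eq:folner}
\frac{\log\Fol(\rho)}{\rho\log\log\rho}\to\infty,\qquad\rho\to\infty.
\end{equation}
Then $G$ is not stably Liouville. Moreover, $\Gamma$ can be made non-Liouville by adding edges of bounded length and of arbitrarily small conductance.
\end{theorem}

\begin{proof}
Let $w\colon G\to\Z$ be an epimorphism and let $w(t)=1$. Together with $T\colon g\mapsto gt$, it forms a harmonic ruler, so Theorem~\ref{th:main} applies.

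Let us deduce \eqref{eq:I} from~\eqref{eq:folner}. Put $\rho=J(r)$; only the radii with $\rho\ge\sqrt r$ need attention. We have $\Fol(\rho)\le|B(r)|\le(D+1)^r$. Hence, as such~$r$ tend to infinity,
$$
\rho\log\log r\le2\rho\log\log\rho=o(\log\Fol(\rho))=o(r).
$$
\end{proof}

In other words, a stably Liouville group that maps onto~$\Z$ contains sets $A_n\subset B(r_n)$, with $r_n\to\infty$, such that $|\partial A_n|/|A_n|=O(\log\log r_n/r_n)$.

A direct factor~$\Z$ supplies a ruler to any graph.

\begin{corollary}\label{cor:product}
If a graph~$\Gamma$ satisfies~\eqref{eq:I}, then the Cartesian product $\Gamma\times\Z$ is not stably Liouville.
\end{corollary}

\begin{proof}
The second coordinate and the shift along it form a ruler. Cutting a set into its slices in the layers $\Gamma\times\{n\}$ shows that the radial profile of the product does not exceed that of~$\Gamma$.
\end{proof}

To verify~\eqref{eq:folner} we will use the following form of a well-known estimate. It goes back to A.~Erschler's work on wreath products~\cite{Er03}, and the proof is the usual entropy proof of inequalities of Loomis--Whitney type.

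\begin{lemma}\label{lem:commuting}
Let $g_1,\dots,g_k$ be nontrivial elements of length at most~$\ell$ that generate the direct product $H=\langle g_1\rangle\times\dots\times\langle g_k\rangle$. Then $\Fol(2\ell)\ge2^{k/2}$.
\end{lemma}

\begin{proof}
Let $|A|\ge2\ell|\partial A|$. Following a shortest word for~$g_i$ from each point of~$A$, we see that at most $\ell|\partial A|\le|A|/2$ points $x\in A$ satisfy $xg_i\notin A$.

Let $X$ be uniform on~$A$. After choosing coset representatives, $X$ is determined by the coset $XH$ and by $k$ coordinates in the groups $\langle g_i\rangle$. By the chain rule, the entropy of~$X$ is at least the sum over~$i$ of the entropies of the $i$th coordinate conditioned on the coset and on all other coordinates. That is,
$$
\log_2|A|\ge\sum_{i=1}^k\mathbb E\log_2\bigl|A\cap X\langle g_i\rangle\bigr|\ge\sum_{i=1}^k\mathbb P(Xg_i\in A)\ge k/2.
$$
\end{proof}

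\section{Actions on a line and the mean displacement}

In this section we treat groups that may have no infinite cyclic quotients at all. An action on a line provides one ruler for each point of the line. We use one of these rulers in Theorem~\ref{th:main}, and we average over all of them to estimate the radial profile.

\begin{definition}
A right action of a finitely generated group~$G$ on the set~$\Z$ is called \textit{linear} if each generator moves all points by a bounded distance, and there are elements $s_v\in G$, $v\in\Z$, of bounded length such that $v\cdot s_v=v+1$. The \textit{mean displacement} of the action is
$$
M(r):=\max_{|g|\le r}\ \limsup_{n\to\infty}\frac1n\sum_{v=1}^n|v\cdot g-v|.
$$
\end{definition}

\begin{theorem}\label{th:line}
If $G$ has a linear action, then its Cayley graph has a ruler, and $J(r)\le CM(r+C)$ for some constant~$C$. In particular, if $M(r)=o(r/\log\log r)$, then $G$ is not stably Liouville.
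\end{theorem}

\begin{proof}
Let $\ell$ bound the lengths of the elements~$s_v$. For $v\in\Z$ put
$$
w_v(g):=v\cdot g-v,\qquad T_vg:=g\,s_{v\cdot g}.
$$
The function $w_v$ is Lipschitz, and $T_v$ maps each level set $\{w_v=j\}$ bijectively onto $\{w_v=j+1\}$. So $(w_v,T_v)$ is a ruler.

Let $A\subset B(r)$. Denote by~$A'$ the set of vertices of $B(r+\ell)$ within distance~$\ell$ of an end of an edge of~$\partial A$. Then $|A'|\le2(D+1)^\ell|\partial A|$, and $A'$ contains the symmetric difference of $A$ and $T_vA$ for every~$v$. Consequently,
$$
|A|=\sum_{g\in T_vA}w_v(g)-\sum_{g\in A}w_v(g)\le\sum_{g\in A'}|v\cdot g-v|.
$$
Averaging over $v=1,\dots,n$ and letting $n\to\infty$, we get $|A|\le|A'|\,M(r+\ell)$. The last assertion now follows from Theorem~\ref{th:main}.
\end{proof}

\section{Examples of groups with unstable Liouville property}

\subhead{6.1. Fragmentations of dihedral actions and simple groups.}
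We recall Nekrashevych's construction~\cite{Ne18}. Let $a$ and~$b$ be involutive homeomorphisms of a Cantor set that generate a minimal action of the infinite dihedral group. A \textit{fragmentation} of~$a$ is a finite group~$A$ of homeomorphisms such that the $A$-orbit of every point~$\zeta$ is $\{\zeta,a\zeta\}$. Let $A$ and~$B$ be fragmentations of $a$ and~$b$, and let $G$ be the group generated by $S:=(A\cup B)\setminus\{1\}$. We assume throughout that

\smallskip\noindent
$(*)$ \textit{there is a point~$\xi$ fixed by~$a$ such that, for every $h\in A$, the interior of the set of fixed points of~$h$ accumulates at~$\xi$.}

\smallskip
Every dihedral orbit is infinite and dense, and contains at most one point fixed by $a$ or~$b$. Hence the sets of fixed points of $a$ and~$b$ have empty interior, and by Baire's theorem some orbit is free. Identify such an orbit with~$\Z$, so that $a$ and~$b$ alternately interchange neighboring integers. The orbit of~$\xi$ is, in the same way, a ray with endpoint~$\xi$.

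\textit{Label} each edge $\{v,v+1\}$ of the line or of the ray by the nonempty set of elements of~$S$ that interchange its ends. The elements of~$S$ are involutions, so the right action $v\cdot g:=g^{-1}(v)$ agrees with the given one on generators. This is a linear action of~$G$ on~$\Z$.

The length of a segment is the number of its edges. A segment \textit{occurs} in another one if its sequence of labels, possibly reversed, appears there. We call~$G$ \textit{polynomially repetitive} if, for some constant~$C$, every segment of~$\Z$ of length~$n$ occurs in every segment of length at least $Cn^C$. It is \textit{linearly repetitive} if the length $Cn$ suffices.

\begin{theorem}\label{th:fragment}
If $G$ satisfies $(*)$ and is polynomially repetitive, then it is not stably Liouville. Moreover, its Cayley graph with respect to~$S$ can be made non-Liouville by adding edges of bounded length and of arbitrarily small conductance.
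\end{theorem}

The counting argument in the proof is the method of traverses of L.~Bartholdi, V.~Nekrashevych, and T.~Zheng~\cite[Section~3]{BNZ}, which develops the ideas of~\cite{Ne18}. We give it in full, because we need it under a weaker repetitivity assumption and for a different quantity.

\begin{proof}
Fix a word $s_1\dots s_\ell$ in~$S$, with $\ell\le r$, representing an element~$g$. The \textit{trajectory} that starts from~$v$ at time~$i$ is the sequence $v$, $v\cdot s_{i+1}$, $v\cdot s_{i+1}s_{i+2}$, and so on. Consider a segment oriented from its end~$p$ to its end~$p'$. Call~$i$ a \textit{crossing time} of this segment if the trajectory starting from~$p$ at time~$i$ moves into the segment at its first step and reaches~$p'$ without returning to~$p$. Crossing times depend only on the labels of the segment. Let $\tau(n)\le r$ be the largest number of crossing times of an oriented segment of~$\Z$ of length~$n$.

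A segment has at most as many crossing times as any of its subsegments with the same orientation. Indeed, to a crossing of the segment assign its last visit to the initial end of the subsegment before its first visit to the terminal end of the subsegment. The generators are bijections, so the time of this visit determines the whole trajectory, and hence the original crossing time.

Let $I_n=[0,n]$ be the initial segment of the ray, where $0$ stands for~$\xi$. Near a point not fixed by~$a$, the set of generators that agree with~$a$ is locally constant, and the same holds for~$b$. So, by~$(*)$ and the density of the free orbit, for each $h\in A$ we can choose a point~$\zeta_h$ of that orbit which is fixed by~$h$ and is so close to~$\xi$ that the following holds. The segment~$Z_h$ of length $2n+1$ with central edge $\{\zeta_h,a\zeta_h\}$ consists of this edge and of two copies of~$I_n$, attached to it at their vertices~$0$. Folding~$Z_h$ onto~$I_n$ takes trajectories inside~$Z_h$ to trajectories on the ray.

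Suppose that $i$ is a crossing time of at least one of the segments~$Z_h$; by symmetry, their orientation is immaterial. Then the trajectory on the ray that starts from~$n$ at time~$i$ reaches~$0$ and afterwards returns to~$n$ for the first time. In particular, $i$ is a crossing time of~$I_n$ oriented towards~$0$. As $I_n$ occurs in~$\Z$, there are at most $\tau(n)$ such times~$i$.

Let $h\in A$ be the product of the letters from~$A$ that this trajectory reads at the vertex~$0$ before its return to~$n$. The lifted trajectory in~$Z_h$ can change sides only on these letters, and their product fixes both ends of the central edge. Therefore the lift returns to the end from which it started, and $i$ is not a crossing time of this particular~$Z_h$. Thus the $|A|$ segments~$Z_h$ have at most $(|A|-1)\tau(n)$ crossing times in total, and one of them has at most $\theta\tau(n)$, where $\theta:=1-1/|A|$.

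By polynomial repetitivity, there is an integer $k\ge2$ such that, for $n\ge2$, every~$Z_h$ occurs in every segment of length~$n^k$. Hence $\tau(n^k)\le\theta\tau(n)$, and so $\tau(2^{k^j})\le\theta^jr$ for all $j\ge0$. For large~$r$, let $K$ be the largest of the numbers $2^{k^j}$ not exceeding~$\sqrt r$. Then
$$
\tau(K)=O\bigl(r(\log r)^{-\gamma}\bigr),\qquad\gamma:=\log(1/\theta)/\log k>0,
$$
uniformly in the word.

Divide $\Z$ into segments of length~$K$. The trajectory that starts from~$v$ at time~$0$ crosses at least $|v\cdot g-v|/K-2$ of them. For a given oriented segment, different points~$v$ give different crossing times. The trajectories of $v=1,\dots,n$ stay in $[1-r,n+r]$, so
$$
\sum_{v=1}^n\Bigl(\frac{|v\cdot g-v|}K-2\Bigr)\le2\tau(K)\,\frac{n+2r}K .
$$
It follows that $M(r)=O\bigl(\sqrt r+r(\log r)^{-\gamma}\bigr)$. By Theorem~\ref{th:line}, condition~\eqref{eq:I} holds and $G$ is not stably Liouville.

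For the last assertion, let $n_v$ be the size of the label of $\{v,v+1\}$, and choose $W\colon\Z\to\mathbb R$ with $W(v+1)-W(v)=1/n_v$. The function $g\mapsto W(0\cdot g)$ is Lipschitz and harmonic, and it increases by at least $1/|S|$ under the map~$T_0$ from Section~5. So Claim~2 of Theorem~\ref{th:main} applies.
\end{proof}

\begin{corollary}\label{cor:simple}
There is a finitely generated simple torsion group of intermediate growth all of whose Cayley graphs are Liouville, but which is quasi-isometric to a non-Liouville graph of bounded degree.
\end{corollary}

\begin{proof}
The Fibonacci fragmentation constructed in the last section of~\cite{Ne18} satisfies~$(*)$ and is linearly repetitive. As shown there, it is a torsion group of intermediate growth with a simple subgroup of finite index (see also~\cite[Section~4]{BNZ}). This subgroup is not stably Liouville by Theorem~\ref{th:fragment}. Its Cayley graphs are Liouville because its growth is subexponential~\cite{KV83}.
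\end{proof}

\subhead{6.2. The Basilica group.}
This is the group of automorphisms of the rooted binary tree generated by
$$
a=(1,b),\qquad b=(1,a)\sigma,
$$
where $\sigma$ interchanges the two subtrees at the root and the parentheses list the actions on the subtrees at the vertices $0$ and~$1$. It has exponential growth, and its abelianization is~$\Z^2$~\cite{GZ02}. Since it is generated by a bounded automaton, all its Cayley graphs are Liouville~\cite{AAMV}.

\begin{theorem}\label{th:basilica}
The Basilica group is not stably Liouville. Each of its Cayley graphs can be made non-Liouville by adding edges of bounded length and of arbitrarily small conductance.
\end{theorem}

\begin{proof}
We use the standard substitution $\lambda\colon a\mapsto b^2$, $b\mapsto a$ (cf.~\cite{GZ02}). Its square doubles each letter, so $\lambda^n$ multiplies lengths by at most $2^{(n+1)/2}$. Since $b^2=(a,a)$, for every word~$W$ we have $\lambda(W)=(a^e,W)$, where $e$ is the exponent sum of~$a$ in~$W$.

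The commutator $c=[a,b]$ is nontrivial, because $ab=(1,ba)\sigma$ and $ba=(b,a)\sigma$. All the words $\lambda^n(c)$ have zero exponent sums. Hence $\lambda^n(c)$ acts as~$c$ on the subtree at the vertex~$1^n$ and trivially elsewhere.

The element $\lambda^j(b)$ fixes the vertex~$1^j$ and interchanges its two children. Applying some of these elements in the order $j=0,\dots,n-1$, we can bring any vertex of level~$n$ to~$1^n$ by an element of length $O(2^{n/2})$. Conjugating $\lambda^n(c)$, we obtain $2^n$ nontrivial elements of length $O(2^{n/2})$ supported on disjoint subtrees. The bound on the length holds for every finite generating set.

By Lemma~\ref{lem:commuting}, $\log\Fol(\rho)$ is bounded below by a positive multiple of~$\rho^2$ for large~$\rho$. It remains to apply Theorem~\ref{th:indicable}.
\end{proof}

\subhead{6.3. Overgroups, and the groups that are not covered.}
Up to a linear change of the argument, the F\o lner function of a group is at least that of any finitely generated subgroup, and the F\o lner functions of $\Z\wr\Z$ and $(\Z/2\Z)\wr\Z^2$ are $\rho^\rho$ and $\exp(\rho^2)$, respectively~\cite{Er03}. Therefore Theorem~\ref{th:indicable} applies to every finitely generated group that maps onto~$\Z$ and contains one of these two groups or the Basilica group.

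On the other hand, polycyclic groups and the lamplighter group $(\Z/2\Z)\wr\Z$ have controlled F\o lner sets~\cite{Te11}, so they do not satisfy~\eqref{eq:I}. Our method gives no information about such groups, nor about groups without a ruler, except for what Corollary~\ref{cor:product} says about their products with~$\Z$.

\renewcommand{\refname}{{\normalsize\sc References}}
\end{document}
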